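\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Ga}{{\mathbf{G}}_{\mathrm{a}}}
\newcommand{\Gm}{{\mathbf{G}}_{\mathrm{m}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\uni}{\mathrm{uni}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Mat}{Mat}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A SHORT PROOF OF THE EXTENSION THEOREM FOR UNIRATIONAL GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
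\maketitle

\begin{abstract}
We give a short proof of Rosengarten's theorem that, over a field $K$ of degree of imperfection $1$, an extension of one unirational algebraic group by another is unirational. The theory of permawound groups, and the general rigidity and descent theorems, are replaced by an elementary observation about valuations of $K(t^{1/p^\infty})$. We also use derivations to verify in a few lines his counterexamples over all fields of larger degree of imperfection.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A scheme of finite type over a field $K$ is {\em unirational} if it receives a schematically dominant map from a nonempty open subscheme of an affine space. For connected linear algebraic groups this is automatic when $K$ is perfect \cite[18.2]{borel}, whereas each imperfect field carries groups for which it fails \cite[Ex.\,11.3.1]{cgp}. The condition is closely tied to the existence of N\'eron models \cite[\S10.3]{blr}, \cite{os}, and to the vanishing of Galois cohomology \cite{lz}.

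Achet asked whether unirationality is stable under commutative extensions \cite[Question 4.9]{achetpic}. For commutative wound unipotent groups in degree of imperfection $1$, Overkamp and Suzuki obtained a positive answer from a duality theory for relatively perfect groups \cite[\S10]{os}. Rosengarten settled the question completely: in degree of imperfection $1$ stability holds for all extensions, commutative or not \cite[Th.\,2.4]{rosext}, and over each field of larger degree of imperfection there are commutative counterexamples \cite[\S3]{rosext}. His proof of the positive result draws on the theory developed in \cite{rosperm} and \cite{rosrig}. It uses the structure of permawound groups, the equivalence of permawoundness with unirationality for unipotent groups over such fields, the commutativity of wound permawound groups, and the descent of unirationality through separable extensions.

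Here we prove both halves of Rosengarten's result from standard facts about algebraic groups and Brauer groups, which are stated where they are needed. No result of \cite{rosext,rosperm,rosrig,os,lz} is used. The main observation is Lemma \ref{local}. Suppose that $K$ is separably closed with $[K:K^p]=p$, and that finitely many closed points of $\PP^1_K$ are given. Then, for a suitable coordinate $t$, the completion of $K(t^{1/p^\infty})$ at each of these points is a Laurent series field over an {\em algebraically closed} field.

We use this observation twice. In \S\ref{torsorsec} it shows that every Brauer class over $K(t)$ dies on a rational cover. This lets us lift rational curves, and proves the theorem for solvable kernels over separably closed fields (Proposition \ref{solvable}). In \S\ref{descentsec} it shows that a rational curve has only finitely many pointed maps to a commutative $p$-torsion wound group, which lets us descend unirationality of solvable groups from the separable closure (Proposition \ref{descent}). In \S\ref{mainsec} we apply these two propositions to a Cartan subgroup and obtain the theorem (Theorem \ref{main}). Finally, \S\ref{examplesec} treats the counterexamples by differentiating their equations and comparing orders of poles.

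Several of the surrounding steps have appeared before. Rosengarten lifts rational curves through torsors for certain specific groups in \cite[\S8]{rosrig}. The presentation of commutative unirational groups by generalized Jacobians is found in \cite[\S10.3]{blr} and \cite[Prop.\,2.5]{achetunir}, and Lourdeaux and Zidani use it to control $\HH^1$ by Brauer groups \cite[\S3]{lz}, as we do in Proposition \ref{torsor}. The statement of Lemma \ref{finite} is a special case of \cite[Prop.\,5.5]{rosext}, and the idea of applying rigidity to the commutator map comes from \cite[Th.\,1.5]{rosrig}. The passage to a Cartan subgroup follows \cite{rosext}, and the groups in \S\ref{examplesec} are taken from that paper. The field $K(t^{1/p^\infty})$ is relatively perfect over $K$ in the sense of Kato, a notion central to \cite{os}. Our contribution is Lemma \ref{local} with its two applications, and the argument of \S\ref{examplesec}.

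\subsection*{Notation and Conventions}

The field $K$ is always imperfect, hence infinite, of characteristic $p$. Its {\em degree of imperfection} is $\log_p[K:K^p]$, and is shared by its separable closure $K_s$. The letter $q$ denotes a power of $p$, and $B^q$ is the subring of $q$th powers in a ring $B$. Groups are group schemes of finite type, $\mathscr{D}G$ is the derived group of a smooth group $G$, and cohomology is fppf. A smooth connected unipotent group is {\em split} if it is a successive extension of copies of $\Ga$, and {\em wound} if all maps to it from $\A^1$ are constant.

A unirational group is geometrically integral, so smooth and connected. It is also affine, by Chevalley's theorem over $\overline{K}$, because abelian varieties contain no rational curves. Any extension of unirational groups is therefore smooth, connected, and affine.

\section{Torsors over rational curves}
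\label{torsorsec}

In this section we prove the theorem for solvable kernels over a separably closed field. We first rephrase unirationality in terms of curves. A {\em pointed curve} in a smooth affine $K$-group $G$ is a $K$-morphism $f\colon X\to G$, with $X$ open in $\PP^1_K$, such that $f(x_0)=1$ for some $x_0\in X(K)$. Let $G_{\uni}$ be the subgroup generated by all pointed curves.

The subgroup generated by a family of maps from geometrically integral $K$-varieties, each passing through $1$, is the image of a product of finitely many of these maps and their inverses \cite[2.2]{borel}. Hence $G_{\uni}$ is unirational and is generated by finitely many pointed curves. For the same reason, a group generated by unirational subgroups is unirational, as is the derived group of a unirational group.

\begin{lemma}
\label{curves}
If $G$ is unirational, then the points $f(x)$, for $f\colon X\to G$ a pointed curve and $x\in X(K)$, are Zariski dense in $G$. In particular, $G=G_{\uni}$.
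\end{lemma}

\begin{proof}
Take a dominant map $Y\to G$ with $Y$ open in $\A^n$, and translate it so that some $y_0\in Y(K)$ goes to $1$. Each point of the dense set $Y(K)$ lies on a $K$-line through $y_0$.
\end{proof}

{\em For the rest of this section, $K$ is separably closed of degree of imperfection $1$.} The hypothesis on the degree of imperfection enters the paper only through the next lemma. Note that a valuation extends uniquely to a purely inseparable extension.

\begin{lemma}
\label{local}
Let $S$ be a finite set of closed points of $\PP^1_K$. There is a coordinate $t$ on $\PP^1_K$ such that, with $L:=\bigcup_q K(t^{1/q})$, the following hold for every $z\in S$.
\begin{itemize}
\item[(i)] The valuation of $L$ above $z$ is discrete, and its residue field $k$ is algebraically closed. Thus the completion of $L$ is $F=k(\!(u)\!)$, with valuation ring $\calO=k[\![u]\!]$.
\item[(ii)] There is $a\in K$ such that, for every $q$, the elements $1,a,\dots,a^{q-1}$ form a basis of $K$ over $K^q$, of $\calO$ over $\calO^q$, and of $F$ over $F^q$.
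\end{itemize}
\end{lemma}

\begin{proof}
Choose $t$ with $\infty\notin S$. As $K^p$ has infinite index in $K$, we may translate $t$ so that $t(z)\notin K^p$ for each rational point $z\in S$. Since $K$ is separably closed, every $z\in S$, rational or not, is now cut out by a polynomial
\[
u=t^e-a,\qquad a\in K\setminus K^p,
\]
where $e\geq 1$ is a power of $p$. Because $[K:K^p]=p$, we have $K=K^q(a)$ and $[K:K^q]=q$.

The polynomial $u=(t^{1/q})^{eq}-a$ stays irreducible in $K[t^{1/q}]$. So $K[t^{1/q}]_{(u)}$ is a discrete valuation ring with uniformizer $u$ and residue field $K(a^{1/eq})=K^{1/eq}$. The union of these rings is a discrete valuation ring with uniformizer $u$ and residue field $\overline{K}$. This proves (i).

For every $q$ we have $t\in\calO^q=k[\![u^q]\!]$, so $t\in k$. Since $a=t^e-u$, the elements $1,a,\dots,a^{q-1}$ have the same $k$-span as $1,u,\dots,u^{q-1}$. This proves (ii).
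\end{proof}

We need two classical facts about Brauer groups. The first is that $\Br(k(\!(u)\!))=0$ for algebraically closed $k$ \cite[Ch.\,X, \S7]{serre}. For the second, call a class in $\Br(K(t))$ {\em unramified} at a closed point of $\PP^1_K$ if it comes from an Azumaya algebra over the local ring. A class that is unramified everywhere comes from $\Br(\PP^1_K)$, and this group vanishes because $K$ is separably closed \cite[II, Prop.\,2.3; III, Cor.\,5.8]{groth}.

\begin{lemma}
\label{brauer}
Any finitely many Brauer classes over the function field of $\PP^1_K$ are split by a finite extension of the form $K(s)$.
\end{lemma}

\begin{proof}
The classes are unramified outside a finite set $S$. Choose $t$ as in Lemma \ref{local}. We show that $s=t^{1/q}$ works for large $q$. By the second fact above, it is enough to show that a central simple $K(t)$-algebra $A$ becomes unramified above a given $z\in S$ for all large $q$.

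By the first fact, $A\otimes F\simeq\Mat_n(F)$. The dense subring $A\otimes L$ contains an $\calO$-basis of $\Mat_n(\calO)$, which we may take to include $1$. For large $q$ this basis lies in $A\otimes K(t^{1/q})$, and is a basis of that algebra. Its structure constants then lie in $K(t^{1/q})\cap\calO$, the local ring of the point above $z$. Its span over this ring is an order which becomes $\Mat_n(\calO)$ over $\calO$, and so is Azumaya.
\end{proof}

\begin{proposition}
\label{torsor}
Let $H$ be a commutative unirational $K$-group. Every $H$-torsor over $K(t)$ has a point over a finite extension of the form $K(s)$.
\end{proposition}

\begin{proof}
By Rosenlicht's theorem on generalized Jacobians \cite[\S10.3, Th.\,2]{blr}, each pointed curve in $H$ factors through a homomorphism $\R_{D/K}(\Gm)/\Gm\to H$, for some finite subscheme $D\subset\PP^1_K$. Finitely many pointed curves generate $H$, so $H=P/N$, where $P=\R_{B/K}(\Gm)$ is the unit group of a finite commutative $K$-algebra $B$. Let $T\simeq\Gm^r$ be the maximal torus of $P$, and put $M:=N\cap T$. For each field $E\supset K$ we have maps, functorial in $E$,
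\[
\HH^1(E,H)\hookrightarrow \HH^2(E,N)\twoheadleftarrow \HH^2(E,M)\hookrightarrow \HH^2(E,T)=\Br(E)^{r}.
\]
The outer maps are injective by Hilbert's Theorem 90 for $P$ and for the split torus $T/M$. The middle one is surjective because $\HH^2(E,N/M)=0$. Indeed, $N/M\subset P/T$ is unipotent, so it is a successive extension of subgroups $Z\subset\Ga$, and each $\Ga/Z$ is $0$ or $\Ga$ \cite[Ch.\,IV, \S2]{dg}, whence $\HH^2(E,Z)=0$.

Given a class in $\HH^1(K(t),H)$, lift its image in $\HH^2(K(t),N)$ to $\HH^2(K(t),M)$, and split the resulting $r$ Brauer classes by Lemma \ref{brauer}. The two injections for $E=K(s)$ show that the original class dies over $K(s)$.
\end{proof}

\begin{proposition}
\label{solvable}
Let $1\to H\to G\xrightarrow{\pi}Q\to 1$ be an exact sequence of $K$-groups. If $H$ and $Q$ are unirational and $H$ is solvable, then $G$ is unirational.
\end{proposition}

\begin{proof}
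The terms of the derived series of $H$ are unirational and normal in $G$, so by induction on its length we may take $H$ commutative. Let $f\colon X\to Q$ be a pointed curve. Proposition \ref{torsor}, applied to the generic fiber of $X\times_QG\to X$, gives an open $X'\subset\PP^1_K$, a dominant map $\phi\colon X'\to X$, and a map $f'\colon X'\to G$ with $\pi f'=f\phi$. Pick $g\in f'(X'(K))$. Then $g^{-1}f'$ is a pointed curve, so $f(X)$ lies in the closed coset $\pi(g)\pi(G_{\uni})$. As $1\in f(X)$, this coset is $\pi(G_{\uni})$. Lemma \ref{curves} now gives both $\pi(G_{\uni})=Q$ and $H\subset G_{\uni}$. Hence $G=G_{\uni}$.
\end{proof}

\section{Descent from the separable closure}
\label{descentsec}

In this section we descend unirationality of solvable groups from $K_s$ to $K$. We use the following parts of Tits' structure theory.
\begin{itemize}
\item A smooth connected unipotent group has a maximal split subgroup, which is normal, has wound quotient, and is compatible with separable field extension \cite[Th.\,B.3.4]{cgp}.
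\item A nontrivial wound group has a nontrivial commutative $p$-torsion wound quotient \cite[Prop.\,B.3.2]{cgp}.
\item A commutative $p$-torsion wound group is the kernel of an additive polynomial $\Phi\in K[X_1,\dots,X_n]$ whose principal part has no nontrivial zero over $K$ \cite[Prop.\,B.1.13]{cgp}. Here the {\em principal part} is $\sum_i c_iX_i^{q_i}$, where $c_iX_i^{q_i}$ is the highest term of $\Phi$ in $X_i$.
\end{itemize}

\begin{lemma}
\label{finite}
Let $K$ be separably closed of degree of imperfection $1$, let $V$ be a commutative $p$-torsion wound $K$-group, let $X\subset\PP^1_K$ be open, and let $x_0\in X(K)$. Only finitely many $K$-morphisms $X\to V$ vanish at $x_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{local} to $S:=\PP^1\setminus X$, obtaining $\calO_z\subset F_z$ for $z\in S$. The morphisms in question form a group. It injects into $\prod_{z\in S}V(F_z)/V(\calO_z)$, since an element of the kernel has no poles on $\PP^1$ and so is constant. We fix $z$, drop it from the notation, and show that $V(F)/V(\calO)$ is finite.

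Write $V=\ker\Phi$ as above, and choose $q\geq p$ divisible by all the $q_i$. By Lemma \ref{local}(ii), the additive substitution $X_i=\sum_{0\leq j<q/q_i}a^jY_{ij}^{q/q_i}$ is bijective on points with values in $K$, in $\calO$, and in $F$. After renumbering the $Y_{ij}$, we may therefore work with an equation
\[
\sum_l d_lY_l^q=\Psi(Y),
\]
in which the $d_l\in K$ are linearly independent over $K^q$, and $\Psi$ is an additive polynomial over $K$ of degree at most $q/p$. Extend the $d_l$ to a basis of $K$ over $K^q$. By Lemma \ref{local}(ii), this is also a basis of $\calO$ over $\calO^q$ and of $F$ over $F^q$. Let $\rho_l\colon F\to F^q$ be the coordinate along $d_l$. It is linear over $F^q=k(\!(u^q)\!)$ and preserves $\calO$, so it preserves each $u^{-qj}\calO$. Any solution $y$ over $F$ satisfies
\begin{equation}
\label{coord}
y_l^q=\rho_l(\Psi(y))\quad\text{for all } l.
\end{equation}

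Let $m\geq 0$ be the largest pole order of the $y_l$. Then $\Psi(y)\in u^{-q\lceil m/p\rceil}\calO$, so (\ref{coord}) gives $m\leq\lceil m/p\rceil$, that is, $m\leq 1$. Thus $y_l\equiv b_l/u \pmod{\calO}$ with $b_l\in k$, and $\Psi(y)\equiv\Psi(b/u)\pmod{\calO}$. Compare coefficients of $u^{-q}$ in (\ref{coord}). Since $\rho_l$ is $k$-linear, we obtain equations $b_l^q=\psi_l(b)$, where the $\psi_l$ are polynomials over $k$ of total degree less than $q$ that do not depend on $y$. The coordinate ring of this system is spanned by the monomials with all exponents less than $q$. So there are finitely many possibilities for $b$, and hence for $y$ modulo $\calO$.
\end{proof}

\begin{proposition}
\label{descent}
Let $K$ have degree of imperfection $1$, and let $C$ be a solvable $K$-group. If $C_{K_s}$ is unirational, then so is $C$.
\end{proposition}

\begin{proof}
The group $C$ is smooth, connected, affine, and solvable, so $\mathscr{D}C$ is smooth, connected, and unipotent. We claim that it is split. To prove this we may assume that $K=K_s$. If the claim fails, then $\mathscr{D}C$ has a nontrivial commutative $p$-torsion wound quotient $V$, and the commutator induces a map $c\colon C\times C\to V$ whose image generates $V$. Let $f\colon X\to C$ be a pointed curve, with $f(x_0)=1$. The maps $c(f(\cdot),h)$, for $h\in C(K)$, vanish at $x_0$, so by Lemma \ref{finite} there are only finitely many of them. For each $x\in X(K)$, the map $c(f(x),\cdot)\colon C\to V$ thus takes finitely many values on the dense set $C(K)$. It is therefore constant, equal to its value $0$ at the identity. By Lemma \ref{curves}, $c=0$. This contradiction proves the claim.

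Now return to the given $K$, and put $A:=C/\mathscr{D}C$. Torsors for split unipotent groups over affine schemes are trivial, so $C\simeq A\times\A^d$ as a $K$-scheme. It remains to treat the commutative group $A$, for which the result is well known (see \cite[Th.\,2.3]{achetunir}, and \cite[\S1]{rosrig} for its history). We recall a proof. Over some finite separable extension $K'/K$ there is a dominant map $Y\to A_{K'}$ with $Y$ open in an affine space. Then $\R_{K'/K}(Y)$ is open in an affine space over $K$, and the composition
\[
\R_{K'/K}(Y)\longrightarrow\R_{K'/K}(A_{K'})\xrightarrow{\ \mathrm{norm}\ }A
\]
is dominant, because over $K_s$ it is a product of dominant maps followed by summation.
\end{proof}

\section{Degree of imperfection $1$}
\label{mainsec}

In this section we pass from solvable groups to arbitrary ones. We need the easy direction of \cite[Prop.\,7.12]{rosrigidityalias}, and only over a separably closed field.

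\begin{lemma}
\label{centralizer}
Let $K$ be separably closed, and let $T$ be a torus in a unirational $K$-group $H$. Then the centralizer $Z_H(T)$ is unirational.
\end{lemma}

\begin{proof}
Choose a cocharacter $\nu$ of $T$ that pairs nontrivially with each nonzero weight of $T$ on the Lie algebra of $H$. The groups $Z_H(T)\subset Z_H(\nu)$ are smooth and connected with the same Lie algebra, hence equal. By \cite[Prop.\,2.1.8]{cgp}, there are subgroups $U^{\pm}\subset H$ for which the multiplication map $U^-\times Z_H(\nu)\times U^+\to H$ is an open immersion. Projection to the middle factor is a dominant rational map from $H$ to $Z_H(T)$.
\end{proof}

We also use three standard facts about a smooth connected affine $K$-group $G$.
\begin{itemize}
\item[(a)] There is a $K$-torus in $G$ that is maximal over $\overline{K}$, and its centralizer is smooth, connected, and nilpotent \cite[18.2, 12.1]{borel}.
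\item[(b)] A quotient map $\pi\colon G\to Q$ carries $Z_G(T)$ onto $Z_Q(\pi(T))$, for each torus $T\subset G$ \cite[11.14, Cor.\,2]{borel}.
\item[(c)] Tori are unirational \cite[8.13]{borel}, and the subgroup $G_t$ generated by the $K$-tori of $G$ is normal \cite[Prop.\,A.2.11]{cgp}.
\end{itemize}

\begin{theorem}[{Rosengarten \cite[Th.\,2.4]{rosext}}]
\label{main}
Suppose that $K$ has degree of imperfection $1$. In any exact sequence
\[
1\longrightarrow G'\longrightarrow G\xrightarrow{\ \pi\ }G''\longrightarrow 1
\]
of $K$-group schemes of finite type with $G'$ and $G''$ unirational, $G$ is unirational.
\end{theorem}

\begin{proof}
The group $G$ is smooth, connected, and affine. Choose a torus $T$ as in (a), and put $C:=Z_G(T)$. By (b), we have an exact sequence of nilpotent groups
\[
1\longrightarrow G'\cap C\longrightarrow C\longrightarrow Z_{G''}(\pi(T))\longrightarrow 1.
\]
Both outer terms are unirational over $K_s$ by Lemma \ref{centralizer}. For the left one, apply the lemma to the unirational group $G'\rtimes T$, in which $T$ has centralizer $(G'\cap C)\times T$. Hence $C$ is unirational over $K_s$ by Proposition \ref{solvable}, and over $K$ by Proposition \ref{descent}.

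Since $T$ has trivial image in $G/G_t$, fact (b) shows that $C$ maps onto $G/G_t$. Thus $G$ is generated by $C$ and by $K$-tori. All of these are unirational, and therefore so is $G$.
\end{proof}

\begin{remark}
The proof needs $G'$ and $G''$ to be unirational only over $K_s$. Taking $G'=1$, we recover the descent theorem \cite[Th.\,1.6]{rosrig} for $K_s/K$ in degree of imperfection $1$.
\end{remark}

\section{Counterexamples in higher degree of imperfection}
\label{examplesec}

In this section $K$ is any field of degree of imperfection greater than $1$, and we show that Theorem \ref{main} fails over $K$, even for commutative $p$-torsion wound groups. For $\alpha\in K\setminus K^p$, put
\[
\Phi_\alpha(X):=-X_{p-1}+\sum_{i=0}^{p-1}\alpha^iX_i^p,\qquad V_\alpha:=\ker(\Phi_\alpha\colon\Ga^p\twoheadrightarrow\Ga).
\]
The group $V_\alpha$ is isomorphic to $\R_{K(\alpha^{1/p})/K}(\Gm)/\Gm$ \cite[Ch.\,VI, Prop.\,5.3]{oesterle}, so it is unirational. It is wound, because a nonconstant polynomial solution of $\Phi_\alpha=0$ would give, through its leading coefficients, a nontrivial zero of the principal part.

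Let $\lambda,\mu$ be distinct members of a $p$-basis of $K$. There are derivations $\partial_\lambda,\partial_\mu$ of $K$ with $\partial_\lambda\lambda=\partial_\mu\mu=1$ and $\partial_\lambda\mu=\partial_\mu\lambda=0$. Extend them to $K(t)$ so that they kill $t$. They preserve $K[t]$ and $K[1/t]$, and hence all local rings of $\PP^1_K$. Since derivations kill $p$th powers and $(p-1)!=-1$, any $x_0,\dots,x_{p-1}\in K(t)$ satisfy
\begin{equation}
\label{diff}
\begin{aligned}
\partial_\lambda^{p-1}\Phi_\lambda(x_0,\dots,x_{p-1})&=-\partial_\lambda^{p-1}x_{p-1}-x_{p-1}^p,\\
\partial_\mu\Phi_\lambda(x_0,\dots,x_{p-1})&=-\partial_\mu x_{p-1},
\end{aligned}
\end{equation}
and likewise with $\lambda$ and $\mu$ interchanged.

\begin{lemma}
\label{poles}
Let $\partial\in\{\partial_\lambda,\partial_\mu\}$, and let $w\in K(t)$ satisfy $\partial^{p-1}w=-w^p$. Then all poles of $w$ on $\PP^1_K$ are simple, and $w$ is regular at every closed point that has a uniformizer killed by $\partial$.
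\end{lemma}

\begin{proof}
By the Leibniz rule, $\partial$ raises the order of a pole by at most $1$, and does not raise it if $\partial$ kills a uniformizer. A pole of $w$ of order $m\geq 1$ therefore gives $pm\leq m+p-1$ in general, and $pm\leq m$ in the second case.
\end{proof}

\begin{example}[{\cite[Ex.\,3.4]{rosext}}]
\label{ex1}
The group
\[
E:=\{\Phi_\lambda(Y)=0,\ \Phi_\mu(X)=Y_{p-1}\}\subset\Ga^{2p}
\]
is an extension of $V_\lambda$ by $V_\mu$, and in particular is wound. We show that it is not unirational. Take a $K(t)$-point of $E$, and let $x,y$ be its coordinates $X_{p-1},Y_{p-1}$. Applying (\ref{diff}) to the first equation and then to the second gives
\[
\partial_\lambda^{p-1}y=-y^p,\qquad \partial_\mu y=0,\qquad \partial_\mu^{p-1}x=-x^p,\qquad \partial_\lambda x=-\partial_\lambda y.
\]
Suppose that $y$ has a pole at $z$. By Lemma \ref{poles} the pole is simple, so $1/y$ is a uniformizer at $z$ killed by $\partial_\mu$. By the same lemma, $x$ is regular at $z$. But then so is $\partial_\lambda^{p-1}x=y^p$, a contradiction. Hence $y$ is constant. All pointed curves in $E$ thus lie in the proper closed subset $\{Y_{p-1}=0\}$, and Lemma \ref{curves} shows that $E$ is not unirational.
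\end{example}

\begin{example}[{\cite[Ex.\,3.5, Rem.\,3.6]{rosext}}]
\label{ex2}
Let $q>2$ be a power of $p$. The group
\[
U:=\{\Phi_\lambda(X)+\mu Y^q=0\}\subset\Ga^{p+1}
\]
is an extension of $\Ga$ by $V_\lambda$, via the coordinate $Y$. It is wound, since $\mu\notin K^p(\lambda)$ implies that the principal part has no nontrivial zero. Take a $K(t)$-point of $U$, and let $x,y$ be its coordinates $X_{p-1},Y$. By (\ref{diff}),
\[
\partial_\lambda^{p-1}x=-x^p,\qquad y^q=\partial_\mu x.
\]
The poles of $x$ are simple by Lemma \ref{poles}, so those of $y^q$ have order at most $2<q$. Hence $y$ has no poles and is constant. All pointed curves in $U$ thus lie in $\{Y=0\}$, and $U$ is not unirational.
\end{example}

\end{document}
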